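\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{thm}[deff]{Theorem}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\RP}{\mathbb{R}\mathbf{P}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}

\title{Short Proofs of Restrictions on the\\ $f$-Vectors of $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009, Lutz, Sulanke, and Swartz improved an inequality of Walkup by showing that
$g_2$-irreducible triangulations of $3$-manifolds satisfy $f_1-\frac92f_0>\frac12$.
Their argument builds on Walkup's case analysis of vertex links. We give a short,
self-contained proof, which yields the best possible constant: $f_1-\frac92f_0\geq\frac32$.
We then prove by hand their theorem that only six $3$-manifolds have a triangulation with
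$g_2\leq 20$, which previously depended on a large computer enumeration.
\end{abstract}

\section{Introduction}

Let $K$ be a finite simplicial complex that triangulates a closed connected $3$-manifold $M$.
Its face vector is $(f_0,f_1,2f_1-2f_0,f_1-f_0)$, and we put
$$g_2(K)=f_1-4f_0+10.$$
Walkup \cite{W} proved that $g_2\geq0$, so the triangulations of $M$ have a least value
$\Gamma(M)$ of $g_2$. He gave triangulations of $S^3$, of the two \emph{bundles}
$S^2\times S^1$ and $S^2\tw S^1$, and of $\RP^3$ with $g_2=0$, $10$, $10$, and $17$, and he showed
that $\Gamma\geq18$ for all other manifolds. Such bounds reduce to the following class of
triangulations.

\begin{deff} {\rm \cite{LSS}}
A \emph{missing facet} is a set of four vertices that is not a face, although all its proper
subsets are. The triangulation $K$ is \emph{$g_2$-irreducible} if $g_2(K)=\Gamma(M)$,
$K$ has no missing facet, and $K$ is not the boundary of the $4$-simplex.
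\end{deff}

For this class Walkup obtained $f_1-\frac92f_0>0$. Lutz, Sulanke, and Swartz improved this to
$f_1-\frac92f_0>\frac12$ \cite[Theorem~17]{LSS}. Our first aim is a simple proof of their
inequality, in a slightly stronger form.

\begin{thm}\label{thm:main}
Every $g_2$-irreducible triangulation satisfies $f_1-\frac92f_0\geq\frac32$.
\end{thm}

Equality holds for Walkup's triangulation of $\RP^3$ with $(f_0,f_1)=(11,51)$.

The proof in \cite{LSS} imports from \cite{W} a list of twenty configurations around vertices
of degree at most $9$, a theorem on the degrees of their neighbors, and separate estimates for
vertices of degrees $10$ to $13$. It then solves integer programs for degrees $13$ and $14$.
We keep Walkup's plan of normalizing the triangulation and then moving charge to vertices of
low degree, with nearly the same amounts. Lemma~\ref{lem:flag} is also his, and we include its
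proof. The case analysis, however, is replaced by one observation on edges of degree $4$
(Lemma~\ref{lem:diag}). It gives a single estimate for all vertices that pay charge, and it
handles degree $9$ by double counting. Only four links have to be looked at.

The inequality is used in \cite{LSS} to limit a computer search, in which the case
$(f_0,f_1)=(18,82)$ alone took 1000 cpu-days. The outcome of the search is the following
\cite[Theorems~25 and~31]{LSS}, which we prove without a computer.

\begin{thm}\label{thm:twenty}
A $g_2$-irreducible triangulation with $g_2\leq20$ triangulates $\RP^3$ and has
$f=(11,51,80,40)$. Moreover, $\Gamma(M)\geq21$ unless $M$ is one of
$$S^3,\quad S^2\times S^1,\quad S^2\tw S^1,\quad \RP^3,\quad
(S^2\times S^1)^{\#2},\quad (S^2\tw S^1)^{\#2}.$$
\end{thm}

Section~\ref{sec:local} treats vertex links and flips. Section~\ref{sec:main} completes the
proof of Theorem~\ref{thm:main}, using no outside results. Theorem~\ref{thm:twenty} is proved in
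Section~\ref{sec:twenty}. In Section~\ref{sec:f} we return to the sets of $f$-vectors determined
in \cite{LSS}. The explicit triangulations found there are not replaced by anything in this paper.

\section{Vertex Links and (Local) Modifications}\label{sec:local}

The \emph{degree} $\deg\sigma$ of a vertex or edge $\sigma$ is the number of vertices of its link
$\Lk\sigma$. We write $X[U]$ for the subcomplex of $X$ induced on $U$. A triangulated $2$-sphere
is \emph{flag} if it is not the boundary of a tetrahedron and each of its $3$-cycles bounds a
triangle. Such a sphere has no four pairwise adjacent vertices, and its vertex links are
chordless cycles of length at least $4$.

Throughout this section, $K$ is $g_2$-irreducible.

\begin{lem} {\rm (Walkup \cite[10.1, 10.4]{W})}\label{lem:flag}
All vertex links of $K$ are flag. In particular, every edge has degree at least $4$.
\end{lem}

\noindent\textbf{Proof:}
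Let $a,b,c$ be a $3$-cycle in $\Lk u$, dividing it into disks $D_1$ and $D_2$. If $abc\notin K$,
replace the star of $u$ by cones over the spheres $D_1\cup abc$ and $D_2\cup abc$. This
retriangulates a ball and adds one vertex and three edges, so it lowers $g_2$, which is
impossible. Hence $abc\in K$, and $uabc\in K$ because no facet is missing. If $\Lk u$ were the
boundary of a tetrahedron, that tetrahedron would also lie in $K$, and $K$ would be the boundary
of the $4$-simplex.\hfill$\Box$

\bigskip

Applied to the link of a vertex $z$, the lemma says:
\begin{equation}\label{eq:three}
\mbox{if $uvz$, $uwz$, and $vwz$ are triangles of $K$, then $uvwz\in K$.}
\end{equation}

Let $pq$ be an edge whose link is a $4$-cycle $(a,b,c,d)$. We call $ac$ and $bd$ the
\emph{diagonals} of $pq$. If $ac\notin K$, we can \emph{flip} $pq$ to $ac$, that is, replace the
four facets around $pq$ by four facets around $ac$, with link $(p,b,q,d)$. This changes neither
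the manifold nor the $f$-vector. The degrees of $p$ and $q$ drop by one, those of $a$ and $c$
rise by one, and the other vertex degrees stay fixed. If both diagonals are edges of $K$, then
$pq$ is \emph{blocked}.

\begin{lem}\label{lem:diag}
Let $pq$ be an edge with link $(a,b,c,d)$.
\begin{itemize}
\item[{\rm (a)}] If $ac\in K$, then none of $p,q,b,d$ lies in $\Lk ac$.
Hence $\deg a\geq 5+\deg ac\geq9$.
\item[{\rm (b)}] If $ac\notin K$, then flipping $pq$ to $ac$ gives a $g_2$-irreducible
triangulation $K'$.
\end{itemize}
\end{lem}

\noindent\textbf{Proof:}
(a) The cycle $(a,b,c,d)$ has no chord in $\Lk p$ or $\Lk q$, so $pac,qac\notin K$. By
(\ref{eq:three}), $bac,dac\notin K$ as well. Thus $\Lk a$ contains $p,q,b,d,c$ in addition to the
vertices of $\Lk ac$.

(b) Suppose that $\sigma$ is a missing facet of $K'$. If $ac\not\subset\sigma$, then the boundary
of $\sigma$ lies in $K$, so $\sigma$ is a facet removed by the flip. But then $\sigma$ contains
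$pq\notin K'$. So $\sigma=acxy$, where $x$ and $y$ are opposite in $(p,b,q,d)$ and $xy\in K'$.
This forces $\sigma=acbd$. Then $abd\in K$, and $p,q,b,d$ are pairwise adjacent in the link of
$a$ in $K$, contrary to Lemma~\ref{lem:flag}.\hfill$\Box$

\bigskip

A vertex is \emph{small} if its degree is at most $8$, and \emph{large} otherwise. The
\emph{poles} of a small vertex $u$ are the vertices of maximum degree in the sphere $\Lk u$.

\begin{lem}\label{lem:small}
The link of a small vertex $u$ is one of the following.
\begin{center}
\begin{tabular}{lccc}
$\Lk u$ & $\deg u$ & number of poles & $n$\\ \hline
suspension of a square & $6$ & $6$ & $4$\\
suspension of a pentagon & $7$ & $2$ & $5$\\
suspension of a hexagon & $8$ & $2$ & $6$\\
snub disphenoid & $8$ & $4$ & $4$
\end{tabular}
\end{center}
Within $\Lk u$, every vertex has a neighbor of degree $4$. Also within $\Lk u$, each pole $x$ has
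a non-adjacent pole $x'$, its \emph{partner}, such that $x$ and $x'$ have $n$ common neighbors,
among them two adjacent vertices of degree $4$.
\end{lem}

\noindent\textbf{Proof:}
Deleting a vertex $x$ from a flag sphere leaves a disk in which every boundary vertex has an
interior neighbor. If, for some $x$, there is just one interior vertex, then the sphere is a
suspension, and the claims are clear. Otherwise all degrees lie between $4$ and $\deg u-3$. Since
they sum to $6\deg u-12$, there are eight vertices, four of degree $4$ and four of degree $5$.
For $x$ of degree $5$ the disk is a chordless pentagon with two interior vertices. These are
adjacent and have two common neighbors, so their degrees are $5$ and $4$. The one of degree $5$
is $x'$. It is adjacent to four consecutive vertices of the pentagon, and the middle two have
degree $4$. This determines the sphere, and the remaining claim can be read off.\hfill$\Box$

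\begin{lem}\label{lem:pole}
Let $x$ and $x'$ be partner poles of a small vertex $u$. Then $xx'\in K$, and $\Lk xx'$ contains
neither $u$ nor any of the $n$ common neighbors. If $\deg xx'=4$, then all vertices of $\Lk xx'$
are large.
\end{lem}

\noindent\textbf{Proof:}
Let $a,a'$ be adjacent common neighbors of degree $4$ in $\Lk u$. Then $xx'$ is a diagonal of
$ua$. If $xx'\notin K$, flipping $ua$ to $xx'$ lowers the degree of $ua'$ to $3$, contrary to
Lemmas~\ref{lem:flag} and~\ref{lem:diag}(b). The statement on $\Lk xx'$ follows from
$uxx'\notin K$ and (\ref{eq:three}).

A flip of $xx'$ would leave $\Lk u$ unchanged and remove the edge $xx'$, which we have just shown
to be impossible. So if $\deg xx'=4$, then $xx'$ is blocked, and Lemma~\ref{lem:diag}(a)
applies.\hfill$\Box$

\section{$g_2$-Irreducible Triangulations}\label{sec:main}

Call a $g_2$-irreducible triangulation \emph{extremal} if its increasing sequence of vertex
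degrees is lexicographically least among all $g_2$-irreducible triangulations with the same
manifold and $f$-vector. It suffices to prove Theorem~\ref{thm:main} for these.

\begin{lem}\label{lem:extremal}
Let $K$ be extremal.
\begin{itemize}
\item[{\rm (a)}] If a vertex $u$ has no neighbor of lower degree, then every edge of degree $4$
at $u$ is blocked.
\item[{\rm (b)}] No two small vertices are adjacent.
\end{itemize}
\end{lem}

\noindent\textbf{Proof:}
(a) A flip of such an edge would lower $\deg u$ and affect no vertex of lower degree. It would
therefore decrease the degree sequence.

(b) Otherwise, let $u$ have least degree among the small vertices with a small neighbor, and let
$v$ be such a neighbor. Then (a) applies to $u$. By Lemma~\ref{lem:small}, $v$ lies in the link
of an edge of degree $4$ at $u$. This edge is blocked, so $\deg v\geq9$ by
Lemma~\ref{lem:diag}(a), a contradiction.\hfill$\Box$

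\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}:}
Let $K$ be extremal. Give each vertex $v$ the charge $\deg v-9$. The total charge is $2f_1-9f_0$,
and we have to show that it is at least $3$.

For a small vertex $u$ and a neighbor $x$, let $x$ pay to $u$ the amount
$$t(x,u)=\begin{cases}
1&\mbox{if $x$ is a pole of $u$ and $\deg u=7$,}\\
\frac12&\mbox{if $x$ is a pole of $u$ and $\deg u\neq7$,}\\
0&\mbox{otherwise.}
\end{cases}$$
Write $\omega$ for the resulting charge. By Lemma~\ref{lem:small}, a small vertex has $\omega=0$,
except that $\omega=1$ if its link is the snub disphenoid. A large vertex $x$ with $\ell(x)$
large neighbors has
\begin{equation}\label{eq:omega}
\omega(x)=\ell(x)-9+\sum_y\bigl(1-t(x,y)\bigr),
\end{equation}
where $y$ runs over the small neighbors of $x$.

Let $x$ be a pole of $u$ with partner $x'$, and let $r$ be the number of large vertices in
$\Lk xx'$. By Lemmas~\ref{lem:pole} and~\ref{lem:extremal}(b), either $r=\deg xx'=4$, or
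$\deg xx'\geq5$ and $r\geq3$. All neighbors of $u$ are large, so Lemma~\ref{lem:pole} gives
\begin{equation}\label{eq:ell}
\ell(x)\geq n+1+r\geq8.
\end{equation}
We claim that every pole $x$ satisfies
\begin{equation}\label{eq:key}
\omega(x)\geq1-t(x,y)\quad\mbox{for each small neighbor $y$ of $x$.}
\end{equation}
If $\ell(x)\geq9$, this is immediate from (\ref{eq:omega}). If $\ell(x)=8$, then (\ref{eq:ell})
shows that $x$ is not a pole of any vertex of degree $7$, so every term of the sum in
(\ref{eq:omega}) is at least $\frac12$. It also shows that $r=3$, so $x$ has at least three small
neighbors, namely $u$ and two in $\Lk xx'$. This proves (\ref{eq:key}).

In particular, $\omega\geq0$ everywhere, and it remains to locate three units of charge.

\begin{enumerate}
\item \emph{Some vertex has degree $6$.} Each of its six poles has $\omega\geq\frac12$ by
(\ref{eq:key}).

\item \emph{Some link is the snub disphenoid.} The vertex has $\omega=1$, and each of its four
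poles has $\omega\geq\frac12$.

\item \emph{Some link is the suspension of a hexagon.} Both poles have $\ell\geq10$ by
(\ref{eq:ell}), and hence $\omega\geq\frac32$.

\item \emph{Some vertex $u$ has degree $7$.} Let $x,x'$ be its poles. For a small vertex
$y\in\Lk xx'$ we have $t(x,y)+t(x',y)\leq1$, since the two poles of a vertex of degree $7$ are not
adjacent in its link. So (\ref{eq:omega}) and (\ref{eq:ell}) give
$$\omega(x)+\omega(x')\geq2(r-3)+(\deg xx'-r)=r+\deg xx'-6\geq2.$$
This already suffices for the inequality of \cite{LSS}.

For the third unit, let $(a_0,\dots,a_4)$ be the pentagon in $\Lk u$. If some $a_i$ has degree at
least $10$, then $\omega(a_i)\geq1$, either because it pays nothing or by (\ref{eq:key}) with
$y=u$. So suppose that all five have degree $9$. The edges $ua_i$ are blocked, so the $a_i$ are
pairwise adjacent in $K$. Hence $\Lk a_0$ consists of $u,x,x',a_1,\dots,a_4$ and two further
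vertices $v,w$. By Lemma~\ref{lem:diag}(a), applied to $ua_1$ and $ua_4$, the link of $a_0a_2$ has
the vertices $a_3,a_4,v,w$, and that of $a_0a_3$ has the vertices $a_2,a_1,v,w$. The triangle
$a_0a_2a_3$ thus has link $\{v,w\}$, so these cycles are $(a_3,v,a_4,w)$ and $(a_2,v,a_1,w)$. The
chordless cycle $\Lk a_0x$ contains the path $a_1,u,a_4$ and avoids $x',a_2,a_3$. It therefore
contains $v$ or $w$ and has length $4$. In the same way every $a_i$ has degree $4$ in $\Lk x$. Then
$\Lk x$ is the suspension of the pentagon, contrary to $x$ being large.

\item \emph{There is no small vertex.} Suppose that the total charge is at most $2$, so that at
most two vertices have degree above $9$. Let $E$ be the set of edges of degree $4$ with an endpoint
of degree $9$. It is nonempty, since a flag sphere with nine vertices has a vertex of degree $4$.
All edges in $E$ are blocked.

Fix a vertex $a$ of degree $9$, and let $pq\in E$ have link $(a,b,c,d)$. Equality holds in
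Lemma~\ref{lem:diag}(a). Hence $ac\in E$, and $p,q,b,d$ are exactly the vertices of $\Lk a$ outside
the closed star of $c$. They induce two triangles glued along $pq$, so $c$ determines $pq$. Thus
$E$ has no more edges in $\Lk a$ than edges at $a$. Summing over $a$, we get
$$\sum_{e\in E}\#\{a\in\Lk e:\deg a=9\}\ \leq\ \sum_{e\in E}\#\{a\in e:\deg a=9\}.$$
Each term is at least $2$ on the left and at most $2$ on the right, so all terms equal $2$.
Therefore exactly two vertices $x,y$ have degree above $9$, both have degree $10$, and no edge of
$E$ contains $x$. But the ten degrees in $\Lk x$ sum to $48$, so at least two edges at $x$ have
degree $4$. One of them is not $xy$ and lies in $E$, a contradiction.\hfill$\Box$
\end{enumerate}

We record two consequences. By Theorem~\ref{thm:main}, the average degree exceeds $9$ and
$2g_2\geq f_0+23$. Hence every $g_2$-irreducible triangulation has
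\begin{equation}\label{eq:range}
11\leq f_0\leq2g_2-23\qquad\mbox{and}\qquad g_2\geq17.
\end{equation}
Also, by (\ref{eq:key}), the neighbors of a vertex of degree $6$ have degree at least $10$.
Together with Lemma~\ref{lem:extremal}(b), this gives
\begin{equation}\label{eq:sixteen}
\deg u+\deg v\geq16\quad\mbox{for every edge $uv$ of an extremal triangulation.}
\end{equation}

\section{Triangulations with $g_2\leq20$}\label{sec:twenty}

We first reduce Theorem~\ref{thm:twenty} to lens spaces by averaging over orderings of the
vertices. This method goes back to Brehm and K\"uhnel \cite{BK} and Bagchi and Datta \cite{BD14}.
Murai and Novik \cite{MN} used it to prove the analogue of Lemma~\ref{lem:genus} for the rank of
the fundamental group. Let $q(X)$ be the number of components of $X$, with $q(\emptyset)=0$.

\begin{thm} {\rm (Burton, Datta, Singh, and Spreer \cite[Theorem~1.1]{BDSS})}\label{thm:BDSS}
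A triangulated $2$-sphere $L$ with $d$ vertices satisfies
$$\sum_{W\subseteq V(L)}\frac{q(L[W])-1}{\binom{d}{|W|}}\leq\frac{(d-8)(d+1)}{20},$$
with equality only if $L$ is stacked.
\end{thm}

\begin{lem}\label{lem:genus}
If $K$ triangulates $M$, then the Heegaard genus of $M$ is at most $g_2(K)/10$. The inequality is
strict if $K$ is $g_2$-irreducible.
\end{lem}

\noindent\textbf{Proof:}
Order the vertices, and build $M$ by attaching their dual cells in this order. Let $W_v$ be the set
of earlier neighbors of $v$, and put $q_v=q((\Lk v)[W_v])$. The cell of $v$ is attached along a
subsurface of its boundary with $q_v$ components. It contributes a $0$-handle if $q_v=0$, and
otherwise $q_v-1$ handles of index $1$ and possibly handles of higher index. So $M$ has a Heegaard
splitting of genus $1+\sum_v(q_v-1)$.

For a random order and $d=\deg v$, a given set $W$ equals $W_v$ with probability
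$1/\bigl((d+1)\binom{d}{|W|}\bigr)$. By Theorem~\ref{thm:BDSS}, the expected genus is at most
$1+\sum_v(\deg v-8)/20=g_2/10$. Strictness follows since flag spheres are not stacked.\hfill$\Box$

\bigskip

To exclude lens spaces we delete a facet, as in \cite{BD05,Lim}, and show that the torsion in the
remaining complex requires too many edges. The next lemma is a variant of a result of Babson,
Hoffman, and Kahle \cite[Lemma~4.1]{BHK}; for complexes with few vertices, compare the computer
classification in \cite{GMMP}. Say that a complex has \emph{higher torsion} if its integral $H_1$
has an element of finite order at least $3$.

\begin{lem}\label{lem:torsion}
A complex with higher torsion has a subcomplex with $v\geq8$ vertices and at least $3v$ edges.
\end{lem}

\noindent\textbf{Proof:}
Let $Y$ be a minimal subcomplex with higher torsion, with $v$ vertices, $e$ edges, and $t$
triangles. It is connected and $2$-dimensional. Every edge lies in at least two triangles, since it
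could otherwise be collapsed or deleted. Also $H_2(Y)=0$, because deleting a triangle of an
integral $2$-cycle replaces $H_1$ by a finite extension. Hence $\chi(Y)\leq1$. With
$\varepsilon=3t-2e\geq0$ this reads $e\geq3v-3+\varepsilon$.

\emph{Splitting} a vertex into one copy for each component of its link changes neither $H_2$ nor
the torsion of $H_1$. If $\varepsilon=0$, splitting turns $Y$ into a closed surface, which has no
higher torsion. The edges lying in an odd number of triangles form a cycle mod $2$. So if
$0<\varepsilon<3$, then one edge $xy$ lies in four triangles and all others lie in two. Choose a
cycle through $y$ in the link of $x$, and give the cone over it a new apex in place of $x$. The
result is homotopy equivalent to $Y$ and has $\varepsilon=0$, again a contradiction. Therefore
$\varepsilon\geq3$, $e\geq3v$, and $v\geq7$.

Suppose that $v=7$. Then $e=21$, $\varepsilon=3$, $t=15$, and $\chi(Y)=1$. The edges of some
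$3$-cycle $a,b,c$ lie in three triangles each, and all other edges lie in two. All links are
connected, since splitting would otherwise give a connected complex with $\chi\geq2$ and $H_2=0$.
So the four remaining vertices have hexagons as links.

If $abc\notin Y$, nine triangles have two vertices in $\{a,b,c\}$. Counting at the twelve edges
that leave this set shows that three triangles have one vertex in it, so three have none. These
last three share a vertex, whose link contains a $3$-cycle, a contradiction.

If $abc\in Y$, delete this triangle and split. We get a connected closed surface with $H_2=0$, whose
Euler characteristic is the number of new vertices. It is not a Klein bottle, which has no
triangulation with seven vertices \cite{F}. So it is a projective plane, and a single vertex, say
$a$, was split in two. As the link of $a$ in $Y$ is connected, the cycle $a,b,c$ lifts to an arc
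between the two copies of $a$. Then $Y\simeq\RP^2$, which has no higher torsion.\hfill$\Box$

\bigskip

Now let $K$ be $g_2$-irreducible with vertex set $V$. By Alexander duality, a vertex set that
disconnects a flag sphere contains a chordless cycle of length at least $4$. For $b\in U\subseteq V$,
the \emph{holes} at $b$ are the components of $(\Lk b)[V\setminus U]$. Let $h_U(b)$ be their number,
let $e(U)$ be the number of edges of $K[U]$, and put
$$\varphi(U)=e(U)+\sum_{b\in U}h_U(b)-4|U|,\qquad c(U)=q(K[V\setminus U]).$$

\begin{lem}\label{lem:mono}
Adding to $U$ a vertex $z$ with at least three neighbors in $U$ does not decrease $\varphi-4c$.
\end{lem}

\noindent\textbf{Proof:}
Suppose that deleting $z$ breaks its component of $K[V\setminus U]$ into $m\geq0$ components, so
that $c$ grows by $m-1$. In each of them choose one hole at $z$. Within $\Lk z$, each chosen hole is
adjacent to at least three vertices of $U$, since two vertices cannot disconnect $\Lk z$. Let $y\in U$
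be a neighbor of $z$ that is adjacent in $\Lk z$ to $m_y$ chosen holes. Then the hole at $y$
containing $z$ is replaced by at least $m_y$ holes. Counting the new edge $yz$, the vertex $y$
adds at least $m_y$ to $\varphi$. So $\varphi$ grows by at least $3m+m-4=4(m-1)$.\hfill$\Box$

\begin{prop}\label{prop:lens}
A $g_2$-irreducible triangulation $K$ of a lens space with $|H_1|\geq3$ has $g_2\geq21$.
\end{prop}

\noindent\textbf{Proof:}
Suppose that $g_2\leq20$. We may take $K$ extremal, and $f_0\leq17$ by (\ref{eq:range}). We find a
set $B$ with $\varphi(B)\leq7$ and then show that $\varphi(B)\geq8$.

\medskip
\emph{Step 1: Deleting a facet.}
The degrees of all edges sum to $6f_3$. By the Cauchy--Schwarz inequality and
Theorem~\ref{thm:main}, the sum of the six edge degrees of a facet has average
$$\frac1{f_3}\sum_e(\deg e)^2\geq\frac{36f_3}{f_1}=36\Bigl(1-\frac{f_0}{f_1}\Bigr)>28.$$
Choose a facet $A$ for which this sum is $k\geq29$, and let $B=V\setminus A$.

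For $b\in B$, the complex $(\Lk b)[A]$ is a disjoint union of simplices by (\ref{eq:three}), so
$h_B(b)$ is its Euler characteristic. If $j$ edges join $A$ to $B$, these complexes have in total
$j$ vertices, $k-12$ edges, and $4$ triangles. Since $e(B)=f_1-6-j$, we obtain
$$\varphi(B)=f_1-4f_0+26-k\leq7.$$

\emph{Step 2: A set $U\subseteq B$ with $|U|\geq8$, $c(U)=1$, and $\varphi(U)\geq8$.}
The complex $K[B]$ is homotopy equivalent to the punctured lens space, so it is
$\mathbb{Q}$-acyclic and has higher torsion. Let $U\subseteq B$ be minimal such that $K[U]$ has these
two properties. Then $c(U)=1$ by Alexander duality in the rational homology sphere $K$. Let
$Y\subseteq K[U]$ be given by Lemma~\ref{lem:torsion}. In particular, $|U|\geq8$.

For $b\in U$ put $\Lambda_b=(\Lk b)[U]$ and $h(b)=h_U(b)$. If $\Lambda_b$ were disconnected, then
$H_1(K[U];\mathbb{Q})=0$ would make $b$ a cut vertex, and one of the two wedge summands would
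contradict minimality. So $\Lambda_b$ is connected, and $\chi(\Lambda_b)=2-h(b)$. Moreover
$h(b)\neq1$, as otherwise $\Lambda_b$ is acyclic and deleting $b$ preserves the homology. Let
$I=\{b\in U:h(b)=0\}$.

If $I=\emptyset$, then each $\Lambda_b$ disconnects $\Lk b$ and has at least four vertices. Hence
$$\varphi(U)\geq\sum_{b\in U}\bigl(\tfrac12f_0(\Lambda_b)-2\bigr)\geq f_1(Y)-2f_0(Y)\geq8.$$

Now let $I\neq\emptyset$, and write $t_b=f_2(\Lambda_b)$. Add to
$\varphi(U)=\sum_b(\frac12f_0(\Lambda_b)+h(b)-4)$ three times the identity
$1=\chi(K[U])=\sum_b(1-\frac12f_0(\Lambda_b)+\frac13f_1(\Lambda_b)-\frac14t_b)$. This gives
$$\varphi(U)+3=\sum_{b\in U}\bigl(2h(b)-3+\tfrac14t_b\bigr).$$
Regard the terms as charges, and let each small vertex of $I$ take $\frac16$ from each neighbor. It
ends with $\frac12(\deg b-8)+\frac16\deg b\geq0$. Any other $b$ pays at most
$\frac16\lfloor t_b/4\rfloor$, because the stars in $\Lk b$ of its small neighbors from $I$ lie in
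$\Lambda_b$, have at least four triangles each, and share no triangle. A large $b\in I$ has
$t_b=14$ or $t_b\geq16$, so its charge stays nonnegative. A vertex $b\notin I$ keeps at least
$1+\frac5{24}t_b$. This is at least $\frac{11}6$ on the set $D\neq\emptyset$ of vertices of
$U\setminus I$ with a neighbor in $I$, since there $t_b\geq4$.

For each $b\in D$, the set $D$ separates $I$ from $V\setminus U$ in $\Lk b$. So $|D|\geq5$. If
$|D|=5$, all links in $K[D]$ would be $4$-cycles, and $K[D]$ would have $20/3$ triangles. Thus
$|D|\geq6$ and $\varphi(U)+3\geq11$.

\medskip
\emph{Step 3: From $U$ back to $B$.}
Starting with $U$, keep adding vertices of $B$ that form a facet with three vertices already
present. Let $X$ be the final set and $Z=B\setminus X$. By Lemma~\ref{lem:mono},
$\varphi(X)\geq\varphi(U)\geq8$. Also $|Z|\leq17-4-8=5$.

For $x\in X$, the complex $(\Lk x)[X]$ contains an edge. Every hole $H$ at $x$ therefore has a
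vertex that forms a triangle of $\Lk x$ with two vertices of $X$. Indeed, otherwise the triangles
meeting $H$ would be closed under adjacency and would cover $\Lk x$. By the choice of $X$, this
vertex lies in $A$. Hence $h_B(x)\geq h_X(x)$.

For $z\in Z$, the complex $(\Lk z)[A]$ is a disjoint union of simplices of dimension at most $2$ on
at most four vertices. So $z$ has at most $h_B(z)+2$ neighbors in $A$, and therefore
$$\varphi(B)-\varphi(X)\geq\sum_{z\in Z}(\deg z-6)-e(Z).$$
Each $z\in Z$ has degree at least $6$ and at most four neighbors in $Z$. By (\ref{eq:sixteen}),
$$\sum_{z\in Z}(\deg z-6)\geq\frac14\sum_{uv\in K[Z]}(\deg u+\deg v-12)\geq e(Z).$$
So $\varphi(B)\geq8$, contradicting Step~1.\hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem~\ref{thm:twenty}:}
Let $K$ be a $g_2$-irreducible triangulation of $M$ with $g_2\leq20$. By Lemma~\ref{lem:genus},
$M$ has Heegaard genus at most $1$, so it is $S^3$, a bundle, or a lens space. Since
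$\Gamma(M)\geq17$ by (\ref{eq:range}), Walkup's examples rule out $S^3$ and the bundles.
Proposition~\ref{prop:lens} leaves $\RP^3$. His example for $\RP^3$ gives $g_2=17$, and then
$f_0=11$ by (\ref{eq:range}).

For the second statement we show that any triangulation $K$ with $g_2\leq20$ triangulates either
$\RP^3$, with $g_2\geq17$, or a connected sum of $k\geq0$ bundles, with $g_2\geq10k$. Take a
counterexample with $(g_2,f_0)$ lexicographically least. It minimizes $g_2$ for its manifold, and it
is neither $g_2$-irreducible nor the boundary of the $4$-simplex. So it has a missing facet.
Cutting along this facet and capping off \cite[Lemma~1.3]{BD08} exhibits $K$ in one of two ways:
as a connected sum $K_1\#K_2$ of triangulations with fewer vertices, where
$g_2(K)=g_2(K_1)+g_2(K_2)$, or as the result of adding a handle to some $K'$, where
$g_2(K)=g_2(K')+10$. A handle adds a bundle as a connected summand. The claim holds for the pieces,
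and since $17+10>20$ it holds for $K$. Finally, a non-orientable connected sum of two bundles is
$(S^2\tw S^1)^{\#2}$.\hfill$\Box$

\section{$\Gamma$-Values and Sets of $f$-Vectors}\label{sec:f}

Theorem~31 of \cite{LSS} combines Theorem~\ref{thm:twenty} with a description of all $f$-vectors
of $(S^2\times S^1)^{\#k}$ and $(S^2\tw S^1)^{\#k}$ for $k=2,\dots,8,10,11,14$. The pairs that
occur are those with
$$4f_0-10+10k\leq f_1\leq\binom{f_0}{2},$$
except that $f_0=11$ does not occur for $k=2$.

The lower bound is due to Novik and Swartz \cite{NS}. It also follows from Lemma~\ref{lem:genus},
since these manifolds have Heegaard genus at least $k$. The exception comes from the census of
Sulanke and Lutz \cite{SL}. That all other pairs occur is shown in \cite{LSS} by exhibiting
triangulations found with bistellar flips. We have no substitute for these examples or for the
census, and we do not reprove Walkup's result, quoted in \cite{LSS}, that the triangulation of
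$\RP^3$ with $f=(11,51,80,40)$ is unique. None of these is needed for Theorems~\ref{thm:main}
and~\ref{thm:twenty}.

\end{document}
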